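\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\C{\mathbb{C}}
\def\Sp{\operatorname{Sp}}

\begin{document}

\title{Monodromy at infinity and integrability conditions for homogeneous
potentials of degree $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, free of machine computation, of the third order
integrability criterion of Combot and Koutschan and of their classification
theorem for the potentials $r^{-1}h(e^{i\theta})$, $\deg h\le 3$. Both come
from one turn around infinity in complex time. This turn shows that if a
nonconstant function $U$ has a critical point and $r^{-1}U(\theta)$ is
meromorphically integrable, then $U(\theta+\pi)=-U(\theta)$. The classification
follows at once, and three potentials left open by these authors turn out to be
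non-integrable.
\end{abstract}

\keywords{Non-integrability, Homogeneous potentials, Monodromy, Scattering}
\maketitle

\section{Introduction}

This article is about the meromorphic integrability of the planar potentials
\[
  V(r,\theta)=r^{-1}U(\theta),\qquad U\text{ meromorphic and $2\pi$-periodic.}
\]
The criterion of Yoshida and Morales-Ramis~\cite{Yoshida,MR} confines the
Hessian eigenvalues at Darboux points to an infinite discrete set, so it may
leave infinitely many candidates in a given family. Combot~\cite{Combot13}
found the conditions of order $2$, and later settled the three smallest
eigenvalues~\cite{Combot16}. Combot and Koutschan~\cite{CK} obtained a condition
of order $3$ for every eigenvalue. They used it to reduce the potentials
$r^{-1}h(e^{i\theta})$, with $h$ a polynomial of degree at most $3$, to six
families. Their proof splits the parameter space by resultants, solves a
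Diophantine equation, computes large recurrences, bounds their solutions
numerically, and tests the remaining eigenvalues by machine. We know of no
shorter proof in the literature.

We will work near $r=\infty$ instead. An escaping orbit has an asymptotic
direction $\varphi$ and an impact parameter $b$. When time turns once around
infinity, $b$ is shifted by a multiple of $U'(\varphi)$. A first integral is
therefore periodic in $b$, and the period tends to zero at a critical point of
$U$. This forces the integral to be independent of $b$. The deflection of an
orbit is then independent of $b$ too, which is easily tested on almost straight
orbits. We first fix the vocabulary.

\begin{defi}
Let $\mathcal S^*=\{(q_1,q_2,r)\in\C^3:\ r^2=q_1^2+q_2^2\neq0\}$. We write
$q=r\,e(\theta)$, with $e=(\cos\theta,\sin\theta)$ and
$e^\perp=(-\sin\theta,\cos\theta)$. The Hamiltonian
$H=\frac12(p_1^2+p_2^2)-V$ gives the equation $\ddot q=\nabla V(q)$, where
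\begin{equation}\label{grad}
  \nabla V=r^{-2}\bigl(-U(\theta)\,e+U'(\theta)\,e^\perp\bigr).
\end{equation}
We call $V$ \emph{meromorphically integrable} if there is a first integral,
meromorphic on $\C^2\times\mathcal S^*$ and functionally independent of $H$.
\end{defi}

In Ref.~\onlinecite{CK} the integral must also be meromorphic at $r=0$, so our
hypothesis is weaker.

\begin{defi}
A \emph{Darboux point} with multiplier $\alpha$ is a point $c\in\mathcal S^*$
with $\nabla V(c)=\alpha c$. Thus $c=(1,0)$, $r=1$, is a Darboux point with
multiplier $-1$ exactly when $U(0)=1$ and $U'(0)=0$. It then carries the
homothetic orbit
\[
  \Gamma:\qquad q=(r,0),\quad p=(t,0),\quad r=\frac{2}{t^2-1},\qquad
  t\in\C\setminus\{\pm1\},
\]
of energy $\frac12$; any other nonzero energy is reduced to this one by scaling.
The variational equation is \emph{integrable at order $3$} if the Galois group of
the third order variational equation along $\Gamma$ has an abelian identity
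component.
\end{defi}

By the theorem of Morales, Ramis and Sim\'o~\cite{MRS}, meromorphic
integrability implies this property. Our proofs do not use that theorem.

Several ingredients are borrowed. The expansion of escaping orbits is due to
Chazy~\cite{Chazy}. Duignan, Moeckel, Montgomery and Yu~\cite{DMMY} reproved it
for the $n$-body problem and studied scattering near infinity by perturbation;
see also Herbst~\cite{Herbst}. The first order formula for a small deflection is
classical. Testing the leading term of an integral against monodromy is Ziglin's
idea~\cite{Ziglin}, and the passage from higher variational equations to
commuting holonomy maps appears in Ref.~\onlinecite{Combot17}. To our knowledge,
their combination in Theorem~\ref{thm:odd} is new.

\section{Main Results}

For $n\ge1$ and $0\le j\le n$, put $N=n(n+1)$, $\mu_j=(2j+1)(2j+2)$,
$\alpha_j=\binom{2j}{j}$ and
\[
  T_j=\frac{2\,\alpha_j^2\,\alpha_{n-j}}
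  {(j+1)^2(2n+2j+1)(2n+2j+3)(2n-2j-1)\,\alpha_{n+j}},\qquad
  s_j=\tfrac12(4j+3)\mu_jT_j^2 .
\]
We set $f_1(0)=f_1(1)=f_3(0)=0$, $f_2(0)=1$, and otherwise
\begin{equation}\label{fi}
\begin{gathered}
  f_1(n)=\frac{N^2}{54(N-2)^2}\sum_{j=0}^n
     s_j\bigl(16N^2-56N+72-12N\mu_j+3\mu_j^2\bigr),\\
  f_2(n)=2N^2\sum_{j=0}^n\frac{s_j}{N-\mu_j}\quad(n\text{ even}),\qquad
  f_3(n)=-\frac{N^2}{3}\sum_{j=0}^n s_j .
\end{gathered}
\end{equation}
Indices on $V$ denote derivatives in $q_1,q_2$ at $c$. The first result is
Theorem~2 of Ref.~\onlinecite{CK}, with the coefficients now given as finite sums.

\begin{thm}\label{thm:third}
Let $c=(1,0)$ be a Darboux point of $V$ with multiplier $-1$, and let the
variational equation be integrable at order $3$. Then
$\Sp(\nabla^2V(c))=\{2,\frac12(n-1)(n+2)\}$ for an integer $n\ge0$, and
\begin{align*}
  &V_{122}^2\,f_1(n)+V_{222}^2\,f_2(n)+V_{2222}\,f_3(n)=0
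     &&\text{if $n$ is even,}\\
  &V_{222}=0\quad\text{and}\quad V_{122}^2\,f_1(n)+V_{2222}\,f_3(n)=0
     &&\text{if $n$ is odd.}
\end{align*}
The sequences $f_1(n)$, $f_2(2n)$, $f_3(n)$ are P-finite, and $f_3(n)<0$ for
$n\ge1$.
\end{thm}

The next condition does not involve the eigenvalues.

\begin{thm}\label{thm:odd}
Suppose that $U$ is not constant and that $U'$ vanishes somewhere. If
$V=r^{-1}U(\theta)$ is meromorphically integrable, then
$U(\theta+\pi)=-U(\theta)$.
\end{thm}

It yields the classification.

\begin{thm}\label{thm:class}
Let $h$ be a polynomial of degree at most $3$. If $V=r^{-1}h(e^{i\theta})$ is
meromorphically integrable, then
\[
  V=r^{-1}\bigl(a+be^{ik\theta}\bigr),\ \ k\in\{1,2,3\},\qquad\text{or}\qquad
  V=r^{-1}\bigl(ae^{i\theta}+be^{3i\theta}\bigr),
\]
for some $a,b\in\C$.
\end{thm}

This implies Theorem~4 of Ref.~\onlinecite{CK}, whose list consists of these
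potentials and the further family $r^{-1}(a+be^{i\theta})^3$.

Section~\ref{sec:inf} contains the one lemma common to all the proofs.
Theorem~\ref{thm:third} is proved in Sections~\ref{sec:var} and~\ref{sec:hol}.
Theorems~\ref{thm:odd} and~\ref{thm:class} are proved in Section~\ref{sec:app},
which depends only on Section~\ref{sec:inf}.

\section{Monodromy at Infinity}\label{sec:inf}

Let $\Omega$ be the connected set of pairs $(r,\theta)$ with $r\ne0$ and $U$
holomorphic at $\theta$. We write its points as vectors $r\,e(\theta)$. A point of
$\Omega$ can be multiplied by a nonzero scalar, which acts on $r$, and it can be
translated by a small vector. Time is denoted by $\tau$. We introduce a coupling
constant $\varepsilon$ for later use.

\begin{lem}\label{lem:chazy}
Let $(A,C,\varepsilon)$ range over a relatively compact open subset of
$\Omega\times\C^2\times\C$. For $R$ large, the equation
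$\ddot q=\varepsilon\nabla V(q)$ has a solution
\begin{equation}\label{chazy}
  q(\tau;A,C)=\tau A-\varepsilon\nabla V(A)\log\tau+C+\eta,
\end{equation}
holomorphic in $(\tau,A,C,\varepsilon)$ for $|\tau|>R$, $|\arg\tau|<3\pi$, with
$\eta=O(|\tau|^{-1}\log|\tau|)$ and $\dot\eta=O(|\tau|^{-2}\log|\tau|)$ uniformly.
It is the only solution of this form with $\eta\to0$ as $\tau\to+\infty$. Its
energy is $\frac12A\cdot A$, and the map $(A,C)\mapsto(\dot q,q)$ is symplectic,
hence locally biholomorphic. Finally, for $s\in\C$ and $\tau$ large and positive,
\begin{equation}\label{shift}
  q(\tau+s;A,C)=q(\tau;A,C+sA),\qquad
  q(e^{2\pi i}\tau;A,C)=q\bigl(\tau;A,C-2\pi i\varepsilon\nabla V(A)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla V$ is homogeneous of degree $-2$, the equation for $\eta$ is
\[
  \ddot\eta=G(\tau,\eta):=\frac{\varepsilon}{\tau^2}\left[\nabla V\Bigl(A+
  \frac{C-\varepsilon\nabla V(A)\log\tau+\eta}{\tau}\Bigr)-\nabla V(A)\right].
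\]
For $|\eta|\le1$ we have $G=O(|\tau|^{-3}\log|\tau|)$ and
$\partial_\eta G=O(|\tau|^{-3})$. So for $R$ large the operator
\[
  \eta\longmapsto\int_\tau^\infty(u-\tau)\,G(u,\eta(u))\,du,
\]
with integration along the ray through $\tau$, is a contraction on the
holomorphic functions bounded by $1$. Its fixed point gives the solution and the
estimates. Any solution with $\eta\to0$ satisfies the same integral equation on
the positive axis, which gives uniqueness. In each identity \eqref{shift}, both
sides are solutions with the same expansion \eqref{chazy}, so they coincide.

The energy and the form $\sum_k d\dot q_k\wedge dq_k$ do not depend on $\tau$, so
we compute them as $\tau\to+\infty$. By Cauchy's estimates, the derivatives of
$\eta,\dot\eta$ in the parameters obey the same bounds. The Hessian is symmetric,
so $\sum_k dA_k\wedge d(\partial_kV(A))=0$. The limits are therefore
$\frac12A\cdot A$ and $\sum_k dA_k\wedge dC_k$.
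\end{proof}

Write $A=v\,e(\varphi)$ and $C=a\,e(\varphi)+b\,e^\perp(\varphi)$. By
\eqref{shift}, changing $a$ only shifts time, so $(v,\varphi,b)$ are local
coordinates on the space of orbits. By \eqref{grad} and \eqref{shift}, one turn
around $\tau=\infty$ acts on them by
\begin{equation}\label{shear}
  (v,\varphi,b)\longmapsto
  \bigl(v,\ \varphi,\ b-2\pi i\,\varepsilon v^{-2}U'(\varphi)\bigr).
\end{equation}
On the level $v=1$ we have $A\cdot dC=da-b\,d\varphi$, so the symplectic form
restricts to $d\varphi\wedge db$. Thus, for $\varepsilon=v=1$, the map
\eqref{shear} is the flow of the Hamiltonian $U(\varphi)$ at time $\pm2\pi i$.

\section{Higher Order Variational Methods}\label{sec:var}

In this section and the next we prove Theorem~\ref{thm:third}. Here
$\varepsilon=1$, dots denote derivatives in the radial velocity $t=dr/d\tau$, and
\[
  w=t^2-1,\qquad N=2U''(0),\qquad U_k=U^{(k)}(0).
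\]
We will see that $N=n(n+1)$. Euler's relation and the expansion of
$V(1,q_2)=U(\arctan q_2)/\sqrt{1+q_2^2}$ give $V_{11}=2$, $V_{12}=0$ and
\begin{equation}\label{cart}
  V_{22}=\tfrac12(N-2),\quad V_{122}=-\tfrac32(N-2),\quad V_{222}=U_3,\quad
  V_{2222}=U_4-7N+9 .
\end{equation}

\emph{Reduction to one equation.} Let $L$ be the angular momentum. Near $\Gamma$,
the equation $H=\frac12$ reads $r=(U+\sqrt{U^2-wL^2})/w$. By the usual
isoenergetic reduction, this function is the Hamiltonian for $(\theta,L)$ when $t$
is taken as time. Its Lagrangian is $-U(1+\sigma)/w$, where
$\sigma=\sqrt{1+w\dot\theta^2}$. The derivative of $\dot\theta/\sigma$ is
$(\ddot\theta-t\dot\theta^3)/\sigma^3$, so the Euler-Lagrange equation is
\[
  \ddot\theta=t\dot\theta^3+\frac{U'(\theta)}{U(\theta)}\,
  \frac{\sigma^2(1+\sigma)}{w}.
\]
Up to terms of order $4$ in $(\theta,\dot\theta)$, this is
\begin{equation}\label{ode}
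  \mathcal L\theta:=\ddot\theta-\frac{N\theta}{w}
  =U_3\frac{\theta^2}{w}+\Bigl(\frac{U_4}{3}-\frac{N^2}{4}\Bigr)\frac{\theta^3}{w}
  +\frac54N\theta\dot\theta^2+t\dot\theta^3 .
\end{equation}

\emph{The two monodromies.} The orbits of energy $\frac12$ near $\Gamma$ form a
germ of symplectic surface, with origin $\Gamma$. Continuation around $t=\pm1$
defines two maps $M_\pm$ of this surface. The solution \eqref{chazy} with
$A=(1,0)$, $C=0$ lies on $\Gamma$, and $t-1\sim1/\tau$ along it. So a turn around
$\tau=\infty$, closed up by a time shift, is a turn around $t=1$. By
Section~\ref{sec:inf}, there are canonical coordinates $(\varphi_+,b_+)$ in which
$M_+$ is the flow of $U(\varphi_+)$ at time $\pm2\pi i$. Moreover
$\theta\to\varphi_+$ as $t\to1$, uniformly in the parameters. Time reversal
changes $t$ into $-t$ and gives coordinates $(\varphi_-,b_-)$ with the same
properties for $M_-$ and $t\to-1$.

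The monodromy of the third order variational equation along a loop is the $3$-jet
of the flow along that loop. It lies in the Galois group, and it determines the
$3$-jet of the induced map on orbits. By hypothesis, the $3$-jets of $M_+^k$ and
$M_-^k$ therefore commute for some $k\ge1$.

Let $\mathfrak m$ be the maximal ideal of the ring $\mathcal O$ of germs at the
origin. The Hamiltonian fields $X_\pm$ of $U(\varphi_\pm)$ vanish at the origin
and have nilpotent linear parts, so they act nilpotently on
$\mathcal O/\mathfrak m^4$. On this space they are constant multiples of
$\log M_\pm^k$, which are polynomials in $M_\pm^k$, so they commute. Thus
$[X_+,X_-]$ has coefficients in $\mathfrak m^4$, and its Hamiltonian satisfies
\begin{equation}\label{bracket}
  U'(\varphi_+)\,U'(\varphi_-)\,\{\varphi_+,\varphi_-\}\in\mathfrak m^5 .
\end{equation}

\emph{The case $N=0$.} The linearized equation is $\ddot\theta=0$, so the linear
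parts of $\varphi_\pm$ are $\theta(0)\pm\dot\theta(0)$. Hence
$\{\varphi_+,\varphi_-\}$ does not vanish at the origin. If $U_3\neq0$, the
product \eqref{bracket} has order exactly $4$. So $U_3=0$, which is the claim for
$n=0$.

\emph{The case $N\neq0$.} Now \eqref{bracket} says that
$\{\varphi_+,\varphi_-\}\in\mathfrak m^3$. Parametrize the curve $\varphi_+=0$ by
$b=b_+$. Along it $d\varphi_-/db=O(b^3)$, so $\varphi_-=O(b^4)$. The corresponding
solutions
\[
  \theta=b\,y_1(t)+b^2y_2(t)+b^3y_3(t)+\cdots,\qquad y_1\ne0,
\]
are thus fixed by $M_+$, and fixed by $M_-$ modulo $b^4$. Consequently
$y_1,y_2,y_3$ are single-valued on $\C\setminus\{\pm1\}$.

We claim that they are entire and vanish at $\pm1$. By \eqref{ode} and induction
on $k$, we have $\mathcal Ly_k=g_k$ with $g_k$ entire. The exponents of
$\mathcal L$ at $\pm1$ are $0$ and $1$, and its Wronskian is constant. Variation of
constants then shows that $y_k$ is bounded near $\pm1$, hence holomorphic there.
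Finally $Ny_k=w(\ddot y_k-g_k)$ vanishes at $\pm1$.

In particular $\dot y_1$ is a nonzero solution of Legendre's equation
$\frac{d}{dt}(w\dot P)=NP$, regular at both $1$ and $-1$. So $N=n(n+1)$ with
$n\ge1$, and \eqref{cart} gives the spectrum. With $P_m$ the Legendre polynomials,
put
\[
  Y_m=\int_1^tP_m\,dt=\frac{w\dot P_m}{m(m+1)}=\frac{P_{m+1}-P_{m-1}}{2m+1}
  \qquad(m\ge1).
\]
After rescaling $b$ we have $y_1=y:=Y_n$.

From now on $\int$ means $\int_{-1}^1\,dt$. Two integrations by parts give
$\int y\,\mathcal Ly_k=0$. For $k=2$ this reads
\begin{equation}\label{order2}
  U_3\int\frac{y^3}{w}=0 .
\end{equation}
For $k=3$ we use \eqref{cart} and
$\int y^2\dot y^2=-\frac13\int y^3\ddot y=-\frac N3\int y^4/w$, and obtain
\begin{equation}\label{order3}
  2U_3\int\frac{y^2y_2}{w}+\frac{V_{2222}-2N^2+7N-9}{3}\int\frac{y^4}{w}
  +\int t\,y\,\dot y^3=0,\qquad\text{where }\mathcal Ly_2=U_3\frac{y^2}{w}.
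\end{equation}
These are the two conditions of the theorem. It remains to evaluate the integrals.

\section{Explicit Sums and Holonomicity}\label{sec:hol}

We use Adams' formula~\cite{Adams}: if $k+l+m=2g$ with $g$ an integer, then
\[
  \int P_kP_lP_m=\frac{2\,\alpha_{g-k}\,\alpha_{g-l}\,\alpha_{g-m}}{(2g+1)\,\alpha_g},
  \qquad\text{with $\alpha_j=0$ for $j<0$.}
\]

\begin{lem}\label{lem:T}
For $0\le j\le n$ and $m=2j+1$, we have
\[
  \int\frac{y^2Y_m}{w}=T_j,\qquad
  \int t\,\dot y^2P_m=\tfrac14\mu_j(4N-\mu_j)\,T_j .
\]
\end{lem}

\begin{proof}
Call the first integral $T$. Since $Y_m/w=\dot P_m/\mu_j$, integration by parts
gives $\int y\dot yP_m=-\frac12\mu_jT$. On the other hand
$(2n+1)y\dot y=(P_{n+1}-P_{n-1})P_n$, so Adams' formula gives
\[
  \int y\dot yP_m=\frac{2\alpha_j\alpha_{j+1}}{2n+1}
  \left(\frac{\alpha_{n-j}}{(2n+2j+3)\,\alpha_{n+j+1}}
  -\frac{\alpha_{n-j-1}}{(2n+2j+1)\,\alpha_{n+j}}\right).
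\]
With $(k+1)\alpha_{k+1}=2(2k+1)\alpha_k$, the right side simplifies to
$-\frac12\mu_jT_j$. So $T=T_j$.

Next, $\int Y_m\dot y^2=-\int y(P_m\dot y+Y_m\ddot y)=(\frac12\mu_j-N)T_j$.
Multiply the identity $\frac{d}{dt}(wP_m)=2tP_m+\mu_jY_m$ by $\dot y^2$ and
integrate. The left side gives $-2N\int y\dot yP_m=N\mu_jT_j$, and the second
formula follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:third}]
The $Y_m$ are orthogonal for the weight $1/w$, because
$m(m+1)\int Y_kY_m/w=-\int P_kP_m=-2\delta_{km}/(2m+1)$. The polynomial $y^2$ is
even, has degree $2n+2$ and vanishes at $\pm1$. By Lemma~\ref{lem:T},
\[
  y^2=\sum_{j=0}^nc_jY_{2j+1},\qquad 2y\dot y=\sum_{j=0}^nc_jP_{2j+1},\qquad
  c_j=-\tfrac12(4j+3)\mu_jT_j .
\]
As $c_jT_j=-s_j$, the same lemma gives
\[
  \int\frac{y^4}{w}=-\sum_js_j,\qquad
  \int t\,y\,\dot y^3=-\frac18\sum_js_j\,\mu_j(4N-\mu_j).
\]
If $n$ is odd, then $\int y^3/w=T_{(n-1)/2}\ne0$, and \eqref{order2} gives
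$V_{222}=U_3=0$. If $n$ is even, we use
$\mathcal LY_{2j+1}=(\mu_j-N)Y_{2j+1}/w$. It shows that $y_2$ differs from
$U_3\sum_jc_jY_{2j+1}/(\mu_j-N)$ by an entire solution of $\mathcal Lu=0$
vanishing at $1$, that is, by a multiple of the odd polynomial $y$. Hence
\[
  \int\frac{y^2y_2}{w}=U_3\sum_j\frac{s_j}{N-\mu_j}.
\]
Insert these values in \eqref{order3}, multiply by $N^2$, and use
$V_{122}^2=\frac94(N-2)^2$. For $n\ge2$ the result is the stated relation. For
$n=1$ we have $s_0=\frac4{75}$ and $s_1=\frac2{525}$, so the terms free of
$V_{2222}$ add up to a multiple of $-12s_0+168s_1=0$, and the relation holds again.

The inequality $f_3(n)<0$ is clear. Each summand in \eqref{fi} is a proper
hypergeometric term, that is, a polynomial times a quotient of products of Gamma
values at affine forms with integer slopes. The variables are $(n,j)$ for
$f_1,f_3$ and $(n/2,j)$ for $f_2$, where $N-\mu_j=(n-2j-1)(n+2j+2)$. By the theorem
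of Wilf and Zeilberger~\cite{WZ}, such sums satisfy linear recurrences with
polynomial coefficients, which creative telescoping computes from the summand.
Rational prefactors and changes of finitely many values preserve this property.
\end{proof}

\begin{rem}
The sums \eqref{fi} give $f_1(2)=f_2(2)=\frac{16}{1155}$,
$f_1(3)=\frac{16}{2145}$, $f_3(1)=-\frac8{105}$ and $f_3(2)=-\frac8{385}$, in
agreement with the initial values in Ref.~\onlinecite{CK}.
\end{rem}

\section{Application to the Classification}\label{sec:app}

Dots again denote derivatives in $\tau$.

\begin{lem}\label{lem:A}
Suppose that $U$ is not constant and that $U'(\varphi_0)=0$. Let $\varepsilon\ne0$,
and let $I$ be a meromorphic first integral of $\ddot q=\varepsilon\nabla V(q)$.
Then the value of $I$ on the solution \eqref{chazy} depends only on $A$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:chazy}, this value is a meromorphic function $F$ on the
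connected manifold $\Omega\times\C^2$. By \eqref{shift} and \eqref{shear}, it
depends only on $(v,\varphi,b)$, and
\[
  F(v,\varphi,b+\delta)=F(v,\varphi,b),\qquad
  \delta=-2\pi i\,\varepsilon v^{-2}U'(\varphi).
\]
Near a generic point of the hypersurface $\varphi=\varphi_0$, expand
$F=\sum_{j\ge j_0}F_j(v,b)(\varphi-\varphi_0)^j$ with holomorphic $F_j$. Suppose
that some $F_j$ depends on $b$, and take the least such $j$. Since $\delta$
vanishes at $\varphi_0$,
\[
  0=F(v,\varphi,b+\delta)-F(v,\varphi,b)
   =\delta\,(\varphi-\varphi_0)^j\bigl(\partial_bF_j+O(\varphi-\varphi_0)\bigr).
\]
This is impossible because $\delta\not\equiv0$. So $\partial_bF=0$ near this point,
and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Fix $\varphi$ such that the line $\varphi+\mathbb R$ contains no pole of $U$, and
write $e,e^\perp$ for $e(\varphi),e^\perp(\varphi)$. For real $\tau$ and $b>0$, the
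point $\tau e+be^\perp$ has polar coordinates $r=\sqrt{\tau^2+b^2}$ and
$\theta=\varphi+\operatorname{arccot}(\tau/b)$. So this line stays in $\Omega$. It
arrives from the direction $\varphi+\pi$ and leaves in the direction $\varphi$.

For $\varepsilon=0$ the solutions \eqref{chazy} are the lines $\tau A+C$. Take
$(A,C,\varepsilon)$ close to $(e,e^\perp,0)$ and $\tau_0$ large. By holomorphic
dependence on the data, $q(\tau)=q(\tau;A,C)$ extends from $[\tau_0,\infty)$ to
$[-\tau_0,\infty)$. Apply Lemma~\ref{lem:chazy} near $(e(\varphi+\pi),e^\perp,0)$,
together with the inverse function theorem. This extends $q$ to all real $\tau$,
with
\[
  q(-\tau)=q(\tau;\tilde A,\tilde C)\qquad(\tau\ge\tau_0).
\]
Here $(\tilde A,\tilde C)$ is holomorphic in $(A,C,\varepsilon)$, and
$(A,C)\mapsto(\tilde A,\tilde C)$ is locally biholomorphic. The velocity tends to
$A$ at $+\infty$ and to $-\tilde A$ at $-\infty$, so
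\begin{equation}\label{defl}
  A+\tilde A=\varepsilon\int_{-\infty}^{\infty}\nabla V(q(\tau))\,d\tau .
\end{equation}

Let $I(q,p)$ be the additional first integral of $V$, and let $\varepsilon\ne0$.
Since $\varepsilon V(q)=V(q/\varepsilon)$, both $I(q/\varepsilon,p)$ and
$I(q/\varepsilon,-p)$ are first integrals for $\varepsilon V$, each independent of
the energy. Apply Lemma~\ref{lem:A} to them, at the two ends of the orbit.
Together with conservation of energy, this gives
\[
  \tilde F(\tilde A)=F(A),\qquad \tilde A\cdot\tilde A=A\cdot A,
\]
and the two left sides are independent functions of $\tilde A$. So near a generic
point $\tilde A$ is a function of $A$ alone, and $\partial\tilde A/\partial C=0$
identically.

The integral in \eqref{defl} is therefore independent of $C$. Its integrand is
$O(1/(1+\tau^2))$ uniformly in the parameters, so we may let $\varepsilon\to0$.
Take $A=e$ and $C=be^\perp$, put $W(\tau,b)=V(\tau e+be^\perp)$, and look at the
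component along $e^\perp$. We find that $\int_{-\infty}^\infty\partial_bW\,d\tau$
is constant for $b$ near $1$. But Euler's relation reads
$b\,\partial_bW=-\partial_\tau(\tau W)$, so
\[
  \int_{-\infty}^\infty\partial_bW\,d\tau
  =-\frac1b\Bigl[\tau W\Bigr]_{-\infty}^{\infty}
  =-\frac{U(\varphi)+U(\varphi+\pi)}{b}.
\]
Hence $U(\varphi)+U(\varphi+\pi)=0$. This holds for all $\varphi$ outside countably
many horizontal lines, so it holds identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We may assume that $h$ is not constant. With $z=e^{i\theta}$ we have
$U'(\theta)=izh'(z)$. If $h'$ has no nonzero root, then $h'$ is a monomial and
$h=a+bz^k$. Otherwise Theorem~\ref{thm:odd} gives $h(-z)=-h(z)$, so $h=az+bz^3$.
\end{proof}

\section{Remaining Cases and Conclusion}

The last proof works in any degree: if $r^{-1}h(e^{i\theta})$ is meromorphically
integrable, then the polynomial $h$ is odd or of the form $a+bz^k$. In particular
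the potentials
\[
  r^{-1}(e^{i\theta}-1)^3,\qquad r^{-1}(e^{i\theta}-1)^2,\qquad
  r^{-1}(e^{i\theta}-1)^2(2e^{i\theta}+1)
\]
have no additional first integral meromorphic on $\C^2\times\mathcal S^*$. This
question was left open in Ref.~\onlinecite{CK}, because their Darboux points are
degenerate and the variational equations there give no obstruction.
Lemma~\ref{lem:A} still applies, since it carries information from the critical
direction to orbits far away from it.

The families $r^{-1}(a+be^{i\theta})$ and $r^{-1}(ae^{i\theta}+be^{3i\theta})$ are
known to be integrable~\cite{Hietarinta,CK}. The families $r^{-1}(a+be^{2i\theta})$
and $r^{-1}(a+be^{3i\theta})$ with $b\ne0$ have no Darboux point. As in
Ref.~\onlinecite{CK}, they remain on the list, and we do not decide their status.

Finally, Theorem~3 of Ref.~\onlinecite{CK} gives numerical approximations of
$f_1,f_2,f_3$, whose purpose is to exclude large eigenvalues from the
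classification. We have not reproved these estimates, because
Theorem~\ref{thm:odd} treats all eigenvalues at once.

\end{document}
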